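# The approximation thresholds for averaging curves under dynamic time warping and the Fréchet distance

Claude

*Autonomous unpublished manuscript*

## Abstract

Given $m$ curves with at most $n$ vertices each, the average curve problem asks for a curve that minimizes the sum of distances to them. The problem is NP-hard under dynamic time warping (DTW) and under the Fréchet distance, but an approximation scheme had not been ruled out in either case. We determine both approximation thresholds, assuming P ≠ NP.

For DTW, the threshold is the square root of the input size. We give a polynomial-time $O(\sqrt{mn})$-approximation in every metric space, and we rule out the ratio $(mn)^{1/2-\varepsilon}$ already for univariate time series. For the discrete and continuous Fréchet distance, the threshold is 2, already on the real line. Returning the best input curve is therefore essentially optimal. Both lower bounds extend to running time $f(m)\,n^{O(1)}$ unless FPT = W[1]. The proofs are elementary and do not use the PCP theorem.

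## 1. Introduction

### 1.1 Definitions

A *curve* is a nonempty finite sequence $x=(x[1],\dots,x[|x|])$ of points in a metric space with distance $\rho$. A *warping* of curves $x$ and $y$ is a sequence of index pairs from $(1,1)$ to $(|x|,|y|)$ with steps $(1,0)$, $(0,1)$ or $(1,1)$. The two vertices of a pair are *matched*. Fix an integer $p\ge1$. For a warping $W$, put

$$\operatorname{sum}(W)=\sum_{(i,j)\in W}\rho(x[i],y[j])^p,\qquad \operatorname{peak}(W)=\max_{(i,j)\in W}\rho(x[i],y[j])^p .$$

The DTW cost is $D(x,y)=\min_W\operatorname{sum}(W)$. The discrete Fréchet distance is $d_{dF}(x,y)=\min_W\operatorname{peak}(W)^{1/p}$.

In Euclidean space, a curve is also a piecewise linear map on $[0,1]$. The continuous Fréchet distance $d_F(x,y)$ is the infimum of $\max_\tau\|x(\phi(\tau))-y(\tau)\|$ over increasing homeomorphisms $\phi$ of $[0,1]$. Both Fréchet distances satisfy the triangle inequality, and $d_F\le d_{dF}$.

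The input consists of curves $x_1,\dots,x_m$ with at most $n$ vertices each. For a fixed integer $q\ge1$, we consider two problems, each over curves $c$ of arbitrary length.

- **DTW $(p,q)$-mean:** minimize $\sum_i D(c,x_i)^{q/p}$. The case $p=q=2$ is the objective of the widely used DBA heuristic [16]. The bounds in the abstract refer to $p=q$.
- **Fréchet $q$-mean:** minimize $\sum_i d(c,x_i)^q$, where $d$ is $d_F$ or $d_{dF}$. The case $q=1$ is the *Fréchet median*.

An $\alpha$-approximation algorithm outputs a curve whose cost is at most $\alpha$ times the optimum.

### 1.2 Previous results

**Hardness.** Bulteau, Froese and Niedermeier [6] proved that the DTW $(2,2)$-mean is NP-hard, and W[1]-hard in $m$. Buchin, Driemel and Struijs [4] proved the same for all $(p,q)$ and for the Fréchet median. They sketched inapproximability factors that tend to 1, such as $1+\Omega(1/m)$ for the Fréchet median. They asked for a constant lower bound and noted that no constant-factor algorithm is known for DTW.

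Buchin, Driemel, van Greevenbroek, Psarros and Rohde [5] later withdrew a claimed inapproximability proof for the DTW mean and posed the question again. Constant-factor hardness is known for Fréchet *center* problems, which minimize the maximum distance [3, 18]. I know of no earlier result that excludes a polynomial-time approximation scheme for either sum objective.

**Algorithms.** For the Fréchet median, the best input curve is a $(2-2/m)$-approximation, as in every metric space. For DTW, Lemire's weak triangle inequality [15] shows that the best input curve is an $O(n^{q/p})$-approximation. I know of no better polynomial-time guarantee for the general problem. The $(2,2)$-mean can be computed exactly in time exponential in $m$ [2].

When the average is restricted to $\ell$ vertices, there are constant-factor algorithms and approximation schemes with running time exponential in $\ell$ [4, 5, 7, 11]. For DTW there are also polynomial-time algorithms whose ratios are polynomial in $n$ and $\ell$ [8].

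### 1.3 New results

**Theorem 1 (DTW, lower bound).** *Fix integers $p,q\ge1$ and $0<\varepsilon<q/(2p)$. Unless P = NP, no polynomial-time algorithm approximates the DTW $(p,q)$-mean within*
$$(mn)^{q/(2p)-\varepsilon}.$$
*Unless FPT = W[1], no algorithm with running time $f(m)\,n^{O(1)}$ does so, for any computable $f$. This holds for real-valued series of equal length $n$ that take only six distinct values. It also holds if the mean is required to have length $n$.*

**Theorem 2 (DTW, upper bound).** *Fix $p$. Given $x_1,\dots,x_m$ in any metric space, one can compute in polynomial time a list of curves with the following property. For every curve $z$, the list contains a curve $c$ such that*
$$D(c,x_i)\le C_p\cdot\min\{n,\sqrt{mn}\}\cdot D(z,x_i)\qquad\text{for all } i,$$
*where $C_p$ depends only on $p$. In particular, the best curve in the list is an $O\big((mn)^{q/(2p)}\big)$-approximate $(p,q)$-mean.*

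Thus $q/(2p)$ is the exact approximation exponent in terms of the input size $mn$. The guarantee in Theorem 2 holds for all inputs simultaneously. The same list therefore serves for weighted means, for the center objective, and for clustering with any constant number of centers.

**Theorem 3 (Fréchet).** *Fix an integer $q\ge1$ and $0<\varepsilon<1$. Consider the $q$-mean of curves in $\mathbb R$ under either $d_F$ or $d_{dF}$. Unless P = NP, no polynomial-time algorithm achieves the ratio*
$$2^q\,(1-m^{-1+\varepsilon})$$
*for all sufficiently large $m$, even if all input vertices are integers in $[-8,12]$. For rational inputs, no algorithm with running time $f(m)\,n^{O(1)}$ achieves it unless FPT = W[1]. In particular, every constant ratio below $2^q$ is excluded.*

This matches the folklore algorithm. Let $c$ be any curve, let $d_i=d(c,x_i)$, and let $r$ minimize $d_r$. Then $d(x_r,x_i)\le d_r+d_i\le 2d_i$, so the best input curve is a $2^q$-approximation. For $q=1$ and $m\ge2$, its cost is at most $\sum_{i\ne r}(d_r+d_i)\le(2-2/m)\sum_i d_i$. So for the median, Theorem 3 is tight even in the second-order term, up to a factor $m^\varepsilon$.

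### 1.4 Ideas taken from earlier work

The proof of Theorem 1 starts from common supersequences with prescribed letter counts, enforced by two extra curves, as in [3, 4]. Using long runs to force matches is a standard device for DTW [1, 4]. Wang [19] recently used it for fine-grained hardness of approximating the distance between two series. The new ingredient here is a small oscillation that forces long, nearly constant stretches into the *unknown mean*.

The algorithm uses the greedy simplification of [10] and the rounding to input vertices of [5]. It also uses an idea of Kuszmaul [14]: once small distances are removed, a cheap warping can skip only a few runs.

Encoding a choice as a shift of an input sequence, as we do for Theorem 3, appears in [6]. The amplification step uses a standard pairwise independent hash family.

## 2. Hardness of the DTW mean

An input curve can force a value into the mean by repeating it many times. However, the mean can answer a long run with a single vertex, which costs the other inputs little. We therefore replace each long run by $B$ oscillations of amplitude $B^{-1/p}$.

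A good mean must follow these oscillations, so it needs about $B$ vertices for them. Another input can absorb all of those vertices at total cost 1 if it has one vertex at the right level in the right place. Otherwise it pays $\Omega(B)$. The gadget has length $O(B^2)$, which is the source of the square root.

### 2.1 Construction

Write $u\preceq w$ if $u$ is a subsequence of $w$. We reduce from the following problem.

> **Binary shortest common supersequence.** Given words $s_1,\dots,s_r$ over $\{-1,1\}$ and an integer $t$, is there a word $w$ with $|w|\le t$ and $s_i\preceq w$ for all $i$?

This problem is NP-hard [17], and W[1]-hard with parameter $r$ [13]. We may assume $1\le|s_i|\le t\le\sum_j|s_j|$ for all $i$. If $w$ exists, we may take $|w|=t$.

Let $K\ge 2t+1$ be an integer, to be fixed later. Put $\eta=1/K$ and $B=K^p$, so that
$$B\eta^p=1\qquad\text{and}\qquad \eta\le 1/3.$$
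In the following definitions, juxtaposition denotes concatenation and an exponent on a sequence denotes repetition. For each *level* $h\in\{-1,0,1\}$, define
$$H_h=\big(\langle h\rangle^B\,\langle h+\eta\rangle^B\big)^B,\qquad C_h=\langle h,\,h+\eta\rangle^B .$$
We call $H_h$ a *heavy block*. It has $B$ *periods*, each consisting of two *runs* of $B$ equal vertices.

For a word $s$ over $\{-1,1\}$, let $\hat s=\langle 0,s[1],0,s[2],\dots,s[|s|],0\rangle$. Consecutive letters of $\hat s$ are different. With $Z=\langle0,1,-1\rangle^{2t+1}$, define
$$X_s=Z\,H_{\hat s[1]}\,Z\,H_{\hat s[2]}\,Z\cdots Z\,H_{\hat s[2|s|+1]}\,Z .$$
For $h=\pm1$, let $Y_h=\langle0\rangle\langle h,0\rangle^t$. For $a\in\{0,\dots,t\}$, define
$$U_+=Y_{-1}\big(\langle1\rangle Y_{-1}\big)^a,\qquad U_-=Y_1\big(\langle-1\rangle Y_1\big)^{t-a}.$$
So $U_+$ has exactly $a$ vertices equal to $1$, and $U_-$ has exactly $t-a$ vertices equal to $-1$.

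The instance $\mathcal I_a$ consists of $X_{s_1},\dots,X_{s_r},U_+,U_-$. Call a vertex *light* if it lies outside the heavy blocks. Each curve has at most $(2t+2)\cdot3(2t+1)\le36t^2$ light vertices. If $n$ is the maximum length, then
$$m=r+2,\qquad 2B^2\le n\le 42t^2B^2. \tag{1}$$
Every curve starts with $0$. We pad each one to length $n$ by repeating this first vertex.

### 2.2 Completeness

**Lemma 4.** *Suppose the words have a common supersequence $w$ of length $t$ with exactly $a$ letters equal to $1$. Then some curve $c$ of length $n$ satisfies $D(c,x)\le37\cdot3^pt^2$ for all $x\in\mathcal I_a$.*

*Proof.* Let $c=C_{\hat w[1]}C_{\hat w[2]}\cdots C_{\hat w[2t+1]}$, and ignore padding for now. An *item* of an input curve is a heavy block or a light vertex. For each input, we can assign the blocks of $c$, in order, to distinct items of the same level so that every heavy block is used:

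- For $U_+$, we have $\hat w\preceq U_+$. Indeed, the $a$ letters $1$ cut $\hat w$ into $a+1$ pieces, each a prefix of $Y_{-1}$. The same argument applies to $U_-$.
- For $X_s$, fix an embedding of $\hat s$ into $\hat w$ and assign the corresponding blocks of $c$ to the heavy blocks. The other blocks fit into the copies of $Z$, because $Z$ contains every word of at most $2t+1$ levels as a subsequence.

Match each block to its item. Matching $C_h$ to $H_h$ costs $0$, and matching $C_h$ to a single vertex $h$ costs $B\eta^p=1$. Match each unused light vertex to the last vertex of the preceding block of $c$, or to $c[1]$ if there is no preceding block. Each such pair costs at most $3^p$. The result is a warping of cost at most $(2t+1)+36\cdot3^pt^2\le37\cdot3^pt^2$.

Finally, $|c|=2B(2t+1)\le 2B^2\le n$. Both $c$ and the input start with $0$, so padding them with initial zeros adds no cost. ∎

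### 2.3 Soundness

**Lemma 5.** *Suppose a real-valued curve $c$, of any length, satisfies $D(c,x)<B/2^{p+1}$ for all $x\in\mathcal I_a$. Then the words have a common supersequence of length at most $t$.*

*Proof.* Fix an optimal warping between $c$ and each input.

*Step 1: extract a word from $c$.* Call an index of $c$ *bad* if it is matched to a vertex of $U_+$ or $U_-$ at distance at least $1/2$. Call it *good* otherwise. Each bad index contributes at least $2^{-p}$ to $D(c,U_+)+D(c,U_-)<B/2^p$. So fewer than $B$ indices are bad.

Label each good index $i$ with the integer nearest to $c[i]$. All vertices of $U_\pm$ matched to $i$ equal this label. List the labels in order and replace each maximal run of equal labels by one letter. Call the resulting word $w'$.

For each letter of $w'$, choose one of its indices and a vertex of $U_+$ matched to that index. The chosen positions in $U_+$ are nondecreasing. Consecutive ones carry different values, so the positions are strictly increasing. Hence $w'\preceq U_+$, and likewise $w'\preceq U_-$. Therefore $w'$ has at most $a$ letters $1$ and at most $t-a$ letters $-1$.

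*Step 2: every heavy block $H_h$ is matched to a good index with label $h$.* Say that an index $i$ *serves* a run of the block if $i$ is matched to a vertex of the run and $c[i]$ is at distance less than $\eta/2$ from that vertex. An unserved run costs at least $B(\eta/2)^p=2^{-p}$. So fewer than $B/2$ runs are unserved, and in more than $B/2$ periods both runs are served.

Choose a serving index for each run in these periods. This gives a nondecreasing sequence of more than $B$ indices. The corresponding values of $c$ alternate between the disjoint intervals $(h-\eta/2,\,h+\eta/2)$ and $(h+\eta/2,\,h+3\eta/2)$. So the indices are distinct, and one of them is good. Its label is $h$, because $3\eta/2\le1/2$.

*Step 3: conclude.* Let $s$ be one of the given words. For each heavy block of $X_s$, choose an index as in Step 2. These indices are nondecreasing, and their labels spell $\hat s$. Consecutive letters of $\hat s$ differ, so $\hat s\preceq w'$. Deleting the zeros of $w'$ therefore gives a common supersequence. By Step 1, its length is at most $t$. ∎

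### 2.4 Proof of Theorem 1

Let $\gamma=q/p$ and $M=\max\{r,t,2\}$. Put $K=M^e$ for a large constant integer $e\ge3$. The instances $\mathcal I_0,\dots,\mathcal I_t$ then have polynomial size.

Run the assumed approximation algorithm on each $\mathcal I_a$. Accept if some output satisfies the hypothesis of Lemma 5, which can be checked in polynomial time. By that lemma, we accept only yes-instances.

Conversely, consider a yes-instance and choose $a$ as in Lemma 4. By (1), $mn\le84M^3B^2$. So the output $c$ on $\mathcal I_a$ satisfies
$$\sum_{x\in\mathcal I_a}D(c,x)^\gamma\le(mn)^{\gamma/2-\varepsilon}\cdot m\,(37\cdot3^pt^2)^\gamma\le M^{C}B^{\gamma-2\varepsilon},$$
where $C$ depends only on $p$ and $q$. Since $B=M^{ep}$ and $M\ge2$, a large enough $e=e(p,q,\varepsilon)$ makes the right side smaller than $(B/2^{p+1})^\gamma$. Then $D(c,x)<B/2^{p+1}$ for every $x\in\mathcal I_a$, and we accept.

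Since $m=r+2$, the parameterized statement follows as well. The curve in Lemma 4 has length $n$, so the proof also covers means of prescribed length $n$. ∎

## 3. A matching algorithm for the DTW mean

The algorithm simplifies one input curve. It then lets every input independently insert about $k$ vertices into the simplified curve, and it merges all the insertions. Simplification loses a factor $n/k$ and merging loses a factor $mk$. The two losses add, and they balance at $k=\sqrt{n/m}$.

In this section, $O(\cdot)$ hides constants that depend only on $p$. Let $P$ be the set of all input vertices. The algorithm uses only distances between points of $P$, which we assume are given. Constant-factor precision suffices in all minimizations below, so irrational Euclidean distances cause no difficulty.

### 3.1 The algorithm

The *$\delta$-thinning* of a curve is obtained by a left-to-right scan. It keeps the first vertex, and it keeps a later vertex exactly when its distance from the last kept vertex exceeds $\delta$.

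An *$R$-extension* of a curve $y$ is obtained by inserting, after each $y[t]$, a possibly empty sequence of points of $P$ within distance $R$ of $y[t]$. The vertex $y[t]$ and the points inserted after it form *group $t$*.

Let $k=\lceil\sqrt{n/m}\,\rceil$, so that $1\le k\le n$. For a warping $W$, put
$$\Phi(W)=\operatorname{sum}(W)+mk\cdot\operatorname{peak}(W).$$
Given an index $r$ and numbers $\delta,R\ge0$, build a curve $c(r,\delta,R)$ as follows.

1. Let $y$ be the $\delta$-thinning of $x_r$.
2. For each $i$, find an $R$-extension $y_i$ of $y$ with at most $2k$ inserted points, together with a warping $W_i$ of $y_i$ and $x_i$, such that $\Phi(W_i)$ is minimum.
3. Merge the extensions. After each $y[t]$, place the points inserted there by $y_1$, then those inserted there by $y_2$, and so on.

The output list consists of $x_1,\dots,x_m$ and all curves $c(r,\delta,R)$.

**Running time.** The numbers $\delta$ and $R$ are used only in comparisons with distances between points of $P$. Rounding either one down to the nearest such distance, possibly $0$, changes nothing. So at most $m|P|^4$ triples produce the whole list.

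For Step 2, enumerate the at most $|P|^2$ possible values $F$ of $\operatorname{peak}(W_i)$. For each $F$, minimize $\operatorname{sum}(W_i)$ subject to $\operatorname{peak}(W_i)\le F$. This is a shortest path problem in the following acyclic graph of polynomial size.

- A state $(t,b,v,j)$ records the current group $t$, the number $b\le 2k$ of insertions so far, the current vertex $v\in P$ of the extension, and the current index $j$ of $x_i$.
- The state has weight $\rho(v,x_i[j])^p$. It is deleted if this weight exceeds $F$.
- A move advances $j$, the extension, or both. The extension advances either to $y[t+1]$ or to a newly inserted point within distance $R$ of $y[t]$.
- Paths start at $(1,0,y[1],1)$ and end at any state with $t=|y|$ and $j=|x_i|$.

### 3.2 The cost of merging

**Lemma 6.** *The curve $c=c(r,\delta,R)$ satisfies $D(c,x_i)=O\big(\Phi(W_i)+mkR^p\big)$ for every $i$.*

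*Proof.* The curve $c$ arises from $y_i$ by adding at most $2mk$ vertices. Let $v'$ be an added vertex, and let $v$ be the last vertex of $y_i$ that precedes it. They lie in the same group, so $\rho(v,v')\le2R$.

Match $v'$ to the last vertex of $x_i$ that $W_i$ matches to $v$. Doing so for all added vertices extends $W_i$ to a warping of $c$ and $x_i$. Each new pair costs at most $2^{p-1}\big((2R)^p+\operatorname{peak}(W_i)\big)$. ∎

### 3.3 Few insertions suffice

**Lemma 7.** *Let $z$ be a curve of any length with vertices in $P$, and let $\Delta>D(z,x_r)$. Put*
$$\delta=2(\Delta/k)^{1/p},\qquad R=3\Delta^{1/p},\qquad \Lambda_i=\max\{\Delta,\,D(z,x_i)\}.$$
*Let $y$ be the $\delta$-thinning of $x_r$. Then $y$ has an $R$-extension $y^+$ with at most $2k$ inserted points such that, for every $i$, some warping $W$ of $y^+$ and $x_i$ satisfies*
$$\operatorname{peak}(W)\le4^p\Lambda_i,\qquad \operatorname{sum}(W)=O\big((n/k+k)\Lambda_i\big).$$

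*Proof.* Fix an optimal warping between $z$ and each input. Let $I_i(u)$ be the interval of indices of $x_i$ matched to $z[u]$. Put
$$e(u)=\sum_{j\in I_r(u)}\rho(z[u],x_r[j])^p,\qquad\text{so that}\qquad\sum_u e(u)<\Delta .$$
Call $u$ *rough* if $e(u)>\Delta/k=(\delta/2)^p$, and *smooth* otherwise. Fewer than $k$ indices are rough.

*The thinned curve.* For an index $j$ of $x_r$, let $\pi(j)$ be the position in $y$ of the last kept vertex at or before $j$. Then $\rho(x_r[j],y[\pi(j)])\le\delta$. The sets $J(u)=\pi(I_r(u))$ are intervals that cover the indices of $y$, and
$$\min J(u+1)-\max J(u)\in\{0,1\},\qquad \min I_i(u+1)-\max I_i(u)\in\{0,1\}. \tag{2}$$
For $t\in J(u)$, the triangle inequality gives
$$\rho(y[t],z[u])\le\delta+e(u)^{1/p}\le\begin{cases}3(\Delta/k)^{1/p}&\text{if $u$ is smooth,}\\ R&\text{for every } u.\end{cases} \tag{3}$$

Suppose $I_r(u)$ contains $\kappa$ kept vertices. Then $|J(u)|\le\kappa+1$. Consecutive kept vertices are more than $\delta$ apart, so at least one of any two consecutive ones is more than $\delta/2$ from $z[u]$. Hence at least $\lfloor\kappa/2\rfloor$ terms of $e(u)$ exceed $\Delta/k$. It follows that
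$$|J(u)|\le2\ \text{ for smooth }u,\qquad \sum_{u\text{ rough}}|J(u)|\le\sum_{u\text{ rough}}\Big(2+\frac{2k\,e(u)}{\Delta}\Big)\le4k. \tag{4}$$

*The extension.* Process the rough indices $u$ in increasing order. For each, let $t=\max J(u)$ and append the two points $z[u],y[t]$ to group $t$. By (3), the result $y^+$ is an $R$-extension with at most $2k$ inserted points.

*The warping.* Build $W$ in stages $u=1,\dots,|z|$. In stage $u$, let $t=\max J(u)$ and do the following.

- Match the first index of $I_i(u)$ successively to $y[\min J(u)],\dots,y[t]$. If $\min J(u)=\max J(u-1)$, start at the copy of this vertex where the previous stage ended.
- If $u$ is smooth, stay at the current vertex of $y^+$ and advance through $I_i(u)$.
- If $u$ is rough, step to the inserted point $z[u]$, advance through $I_i(u)$, and then step to the inserted copy of $y[t]$.

The points inserted in group $t$ belong to stages with $\max J(u)=t$. All these stages precede the first stage that enters group $t+1$, so no vertex of $y^+$ is skipped. By (2), the last pair of one stage and the first pair of the next either coincide or differ by a legal step. If they coincide, keep one copy. Thus $W$ is a warping.

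*The peak.* By (3), every vertex of $y^+$ used in stage $u$ is within $R\le3\Lambda_i^{1/p}$ of $z[u]$. Every vertex of $x_i$ used in that stage is within $\Lambda_i^{1/p}$ of $z[u]$. Hence $\operatorname{peak}(W)\le4^p\Lambda_i$.

*The sum.* The warping has at most $|y^+|+|x_i|\le4n$ pairs. By (4), a smooth stage uses each index of $I_i(u)$ at most twice. By (3) and the triangle inequality through $z[u]$, the smooth stages together cost at most
$$2^{p-1}\Big(4n\cdot\frac{3^p\Delta}{k}+2D(z,x_i)\Big).$$
In the rough stages, the pairs that use an inserted point $z[u]$ cost at most $D(z,x_i)$ in total. The number of other pairs in these stages is at most $\sum_{u\text{ rough}}(|J(u)|+1)\le5k$, and each costs at most $4^p\Lambda_i$. Adding these bounds proves the lemma. ∎

### 3.4 Proof of Theorem 2

Let $z$ be any curve. Replace each vertex $v$ of $z$ by a nearest point $v'\in P$. For every $w\in P$,
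$$\rho(v',w)\le\rho(v',v)+\rho(v,w)\le2\rho(v,w).$$
So each $D(z,x_i)$ grows by a factor of at most $2^p$, and we may assume that $z$ has its vertices in $P$. Put $D_i=D(z,x_i)$ and choose $r$ to minimize $D_r$.

*Case $m\ge n$.* Take $c=x_r$ and apply the argument behind the weak triangle inequality [15]. With $I_i(u)$ as above, traverse each rectangle $I_r(u)\times I_i(u)$ by a monotone path from its first corner to its last. Each index occurs at most $n$ times on such a path. Concatenating the paths and removing repeated pairs gives
$$D(x_r,x_i)\le2^{p-1}n(D_r+D_i)\le2^pnD_i .$$

*Case $m<n$.* Now $n/k+mk\le3\sqrt{mn}$. Take any $\Delta>D_r$, and let $\delta$, $R$ and $\Lambda_i$ be as in Lemma 7. That lemma and the minimality in Step 2 give $\Phi(W_i)=O\big((n/k+mk)\Lambda_i\big)$. Since $R^p\le3^p\Lambda_i$, Lemma 6 yields
$$D\big(c(r,\delta,R),x_i\big)=O\big(\sqrt{mn}\cdot\max\{\Delta,D_i\}\big)\qquad\text{for all }i .$$
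The list is finite, so one of its curves satisfies these bounds for a sequence of values $\Delta$ decreasing to $D_r$. Since $D_r\le D_i$, that curve satisfies $D(c,x_i)=O(\sqrt{mn}\,D_i)$ for all $i$. ∎

## 4. Hardness of the Fréchet mean

We first build one zigzag curve for each variable of a constraint problem. If the constraints are satisfiable, some curve is within distance 1 of all the zigzags. If they are not, every curve is at distance at least 2 from *at least one* zigzag. We then concatenate the zigzags according to a hash family, which turns "at least one" into "almost all".

### 4.1 A constraint problem on shifts

A *shift instance* consists of a set $V$ of variables, an integer $S\ge1$ given in unary, and constraints $(u_e,v_e,d_e)$ for $e=1,\dots,E$. Here $u_e\ne v_e$ are variables and $d_e$ is an integer with $|d_e|\le4S$. An assignment $\sigma:V\to\mathbb Z$ is *satisfying* if
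$$\sigma(u_e)-\sigma(v_e)\ne d_e\qquad\text{for all }e.$$
A *yes-instance* has a satisfying assignment with values in $\{-S,\dots,S\}$. A *no-instance* has none with values in $\{1,\dots,4S\}$.

**Lemma 8.** *Distinguishing yes-instances from no-instances is NP-hard for $S=1$. For general $S$, it is W[1]-hard with parameter $|V|$.*

*Proof.* For $S=1$, we reduce from 3-colouring [12]. The variables are the vertices of the graph. Add the constraint $(u,v,0)$ for each edge $uv$, and the constraint $(u,v,3)$ for each ordered pair of distinct vertices. A proper colouring with colours $-1,0,1$ is satisfying. Conversely, a satisfying assignment into $\{1,2,3,4\}$ cannot use both 1 and 4, so it is a proper 3-colouring.

For the second claim, we reduce from $k$-Clique [9] on the vertex set $\{1,\dots,\nu\}$, with $k\ge2$. Let $\lambda(w)=2\nu w^2+w$ and $S=3\nu^3$. A nonzero difference
$$\lambda(w)-\lambda(w')=(w-w')\big(2\nu(w+w')+1\big)$$
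determines the pair $(w,w')$. Indeed, its residue modulo $2\nu$ determines $w-w'$, and then its value determines $w+w'$.

Take $V=\{0,\dots,k\}$. For every $d$ with $|d|\le4S$, add:

- the constraints $(i,0,d)$ for $1\le i\le k$, unless $d=\lambda(w)$ for some vertex $w$;
- the constraints $(i,j,d)$ for $1\le i<j\le k$, unless $d=\lambda(w)-\lambda(w')$ for some adjacent vertices $w,w'$.

A clique $w_1,\dots,w_k$ gives the satisfying assignment $\sigma(0)=0$, $\sigma(i)=\lambda(w_i)$, with values in $\{0,\dots,S\}$. Conversely, let $\sigma$ be satisfying with values in $\{1,\dots,4S\}$. The first family of constraints gives vertices $w_i$ with $\sigma(i)-\sigma(0)=\lambda(w_i)$. The second family then shows that the $w_i$ are pairwise adjacent. ∎

### 4.2 Construction

Let $L=20S(E+1)$. For a positive function $f$ on $\{1,\dots,L\}$, define the zigzag
$$T(f)=\langle\,0,\ -f(1),f(1),\ -f(2),f(2),\ \dots,\ -f(L),f(L),\ 0\,\rangle .$$
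The pair of vertices $-f(j),f(j)$ is *tooth $j$*, and $f(j)$ is its *height*. The base profile is
$$h(j)=\min\{\,j/S,\ (L+1-j)/S,\ 6\,\}.$$
Put $j_e=20Se$. Note that $h(j)=6$ whenever $|j-j_e|\le6S$ for some $e$.

Each variable $v$ has a profile $h_v$. It equals $h$, except that for each constraint $e$ we set
$$h_{u_e}(j_e)=8,\qquad h_{v_e}(j_e+d_e)=4 .$$

Add unconstrained variables until $|V|$ is a prime $Q$. By Bertrand's postulate, this at most doubles $|V|$. Identify $V$ with the field $\mathbb F_Q$. Fix a constant integer $r\ge2/\varepsilon$, put $m=Q^r$, and list the vectors of $\mathbb F_Q^r$ as $a_1,\dots,a_m$. For each $\omega\in\mathbb F_Q^r$, the instance contains the curve
$$x_\omega=\langle12\rangle\,T(h_{a_1\cdot\omega})\,\langle12\rangle\,T(h_{a_2\cdot\omega})\,\langle12\rangle\cdots\langle12\rangle\,T(h_{a_m\cdot\omega})\,\langle12\rangle .$$
We call the $m+1$ vertices of value 12 *spikes*. The construction has polynomial size. For $S=1$, all vertices are integers in $[-8,12]$.

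### 4.3 Completeness

**Lemma 9.** *For a yes-instance, some curve $c$ satisfies $d_{dF}(c,x_\omega)\le1$ for all $\omega$.*

*Proof.* Let $\sigma:V\to\{-S,\dots,S\}$ be satisfying. Let $g$ equal $h$, except that for each $e$ we set
$$g\big(j_e+\sigma(u_e)\big)=7,\qquad g\big(j_e+d_e+\sigma(v_e)\big)=5 .$$
These two positions differ because constraint $e$ is satisfied. Both are within $5S$ of $j_e$, so positions belonging to different constraints also differ. Hence $g$ is well defined.

Fix a variable $v$, and suppose that $j$ and $j'=j+\sigma(v)$ both lie in $\{1,\dots,L\}$. Then $|h_v(j)-g(j')|\le1$, as the following cases show.

- If $h_v$ was modified at $j$, then $(h_v(j),g(j'))$ is $(8,7)$ or $(4,5)$.
- If $h_v$ was not modified at $j$ but $g$ was modified at $j'$, then $j$ is within $6S$ of some $j_e$. So $h_v(j)=6$ and $g(j')\in\{5,7\}$.
- Otherwise, the difference is $|h(j)-h(j')|\le|\sigma(v)|/S\le1$.

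Match tooth $j$ of $T(h_v)$ to tooth $j'$ of $T(g)$, vertex by vertex. This leaves at most $S$ teeth at the start of one zigzag and at most $S$ teeth at the end of the other. They have height at most 1, so we match them to the initial or final $0$ of the opposite zigzag. Thus $d_{dF}(T(g),T(h_v))\le1$ for every $v$.

The curve $c=\langle12\rangle\big(T(g)\langle12\rangle\big)^m$ therefore has the required property. ∎

### 4.4 Soundness

**Lemma 10.** *If $\Omega\subseteq\mathbb F_Q^r$ and $|\Omega|\ge Q^2$, then some $a\in\mathbb F_Q^r$ satisfies $\{a\cdot\omega:\omega\in\Omega\}=\mathbb F_Q$.*

*Proof.* Choose $a\in\mathbb F_Q^r$ and $\beta\in\mathbb F_Q$ uniformly and independently. The values $a\cdot\omega+\beta$ for $\omega\in\Omega$ are uniform and pairwise independent. By Chebyshev's inequality, a fixed element of $\mathbb F_Q$ is missed with probability at most $(Q-1)/|\Omega|<1/Q$. So some choice misses no element, and subtracting $\beta$ preserves this property. ∎

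**Lemma 11.** *For a no-instance, every curve $c$ satisfies $d_F(c,x_\omega)<2$ for fewer than $Q^2$ vectors $\omega$.*

*Proof.* Let $\Omega=\{\omega:d_F(c,x_\omega)<2\}$, and suppose $|\Omega|\ge Q^2$. Fix a parametrization of $c$ on $[0,1]$. Reparametrize each $x_\omega$ with $\omega\in\Omega$ so that
$$|x_\omega(\tau)-c(\tau)|<2\qquad\text{for all }\tau\in[0,1]. \tag{5}$$
Any two of these curves then differ by less than 4 at all times. We construct a satisfying assignment with values in $\{1,\dots,4S\}$, which is a contradiction.

*Step 1: the spikes synchronize the curves.* Fix $\omega_0\in\Omega$, and let $\tau_0<\dots<\tau_m$ be the times at which $x_{\omega_0}$ visits its spikes. Let $\omega\in\Omega$. The set $\{\tau:x_\omega(\tau)>8\}$ has exactly $m+1$ components, one around each spike, and it contains every $\tau_b$.

Between $\tau_{b-1}$ and $\tau_b$, the curve $x_{\omega_0}$ visits $0$, and at that time $x_\omega<4$. So $\tau_0,\dots,\tau_m$ lie in different components, one in each and in order. Consequently, during $[\tau_{b-1},\tau_b]$ the curve $x_\omega$ traverses all of $T(h_{a_b\cdot\omega})$ and is otherwise positive.

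By Lemma 10, we can fix $b$ so that every variable $v$ equals $a_b\cdot\omega$ for some $\omega\in\Omega$. Choose one such $\omega$ for each $v$. Let $\xi_v$ be the restriction of $x_\omega$ to $I=[\tau_{b-1},\tau_b]$.

*Step 2: the dips of $c$.* Let $A=\{\tau\in I:c(\tau)\le-2\}$. Call two times in $A$ equivalent if $c<2$ on the whole interval between them. We call the equivalence classes *dips*. They are linearly ordered in time, and they do not depend on $v$.

Fix a variable $v$. The set where $\xi_v<0$ consists of $L$ intervals $N_1,\dots,N_L$, one around the negative vertex of each tooth. Inequality (5) has three consequences.

1. The set $A$ is contained in $N_1\cup\dots\cup N_L$.
2. We have $c<2$ on each $N_j$, so each $N_j$ meets at most one dip. In particular, there are finitely many dips, and we number them $1,2,\dots$ in time order.
3. If $h_v(j)\ge4$, then $c<-2$ when $\xi_v$ is at the negative vertex of tooth $j$, and $c>2$ when $\xi_v$ is at its positive vertex.

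All teeth $j$ with $4S\le j\le L+1-4S$ have height at least 4. Define $\sigma(v)$ as the number of dips that meet $N_1\cup\dots\cup N_{4S}$. By facts 2 and 3, $1\le\sigma(v)\le4S$.

Now let $4S<j\le L+1-4S$. By fact 3, the interval $N_j$ meets $A$. Moreover, $c>2$ at the positive vertices immediately before and after $N_j$. So $A\cap N_j$ is one entire dip. By fact 1, these dips directly follow the $\sigma(v)$ dips already counted, with no others in between. Hence
$$A\cap N_j\ \text{ is dip number }\ \sigma(v)+j-4S. \tag{6}$$

*Step 3: the assignment $\sigma$ is satisfying.* Consider a constraint $e$. Both $j_e$ and $j_e+d_e$ lie in the range where (6) holds.

Tooth $j_e$ of $\xi_{u_e}$ has height 8. By (5) and (6), dip number $\sigma(u_e)+j_e-4S$ contains a time at which $c<-6$.

Tooth $j_e+d_e$ of $\xi_{v_e}$ has height 4. By (5) and (6), $c>-6$ throughout dip number $\sigma(v_e)+j_e+d_e-4S$.

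These two dips are therefore different, which means $\sigma(u_e)-\sigma(v_e)\ne d_e$. ∎

### 4.5 Proof of Theorem 3

Let $d$ be $d_F$ or $d_{dF}$. Since $d_F\le d_{dF}$, Lemmas 9 and 11 both hold for $d$. By increasing the constant $r$, we can make $m$ exceed any fixed bound. Run the assumed algorithm on the curves $x_\omega$, and let $c$ be its output.

For a yes-instance, the optimum is at most $m$ by Lemma 9. Since $m^\varepsilon\ge Q^2$,
$$\sum_\omega d(c,x_\omega)^q\le2^q(m-m^\varepsilon)\le2^q(m-Q^2).$$
So at least $Q^2$ inputs are at distance less than 2 from $c$. For a no-instance, fewer than $Q^2$ are, by Lemma 11. Fréchet distances on the line are computable in polynomial time, so we can distinguish the two cases.

Lemma 8 with $S=1$ gives the first statement of the theorem. Since $m=Q^r$ is bounded by a function of the number of variables, the second part of Lemma 8 gives the parameterized statement. ∎

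**Remark.** The curve in Lemma 9 has the same length as the inputs, while Lemma 11 applies to curves of any length. Theorem 3 therefore also holds for the $(1,\ell)$-median problem with the length bound $\ell$ as part of the input, even if the algorithm may output more than $\ell$ vertices. Unless P = NP, a superpolynomial dependence on $\ell$, as in the known approximation schemes, is necessary for every constant ratio below 2.

## 5. What remains open

Theorems 1 and 2 determine the DTW exponent in terms of the input size $mn$. The hard instances have $m\le n^{\delta}$ for an arbitrarily small constant $\delta>0$. In terms of $n$ alone, with $m$ unrestricted, our results place the exponent between $q/(2p)$ and $q/p$.

The six values in Theorem 1 depend on the instance, because $\eta$ shrinks as $n$ grows. The approximability of the DTW mean over a fixed set of input values, such as $\{-1,0,1\}$, is not settled here.
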